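\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=29mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\D}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\title[Non-polyhedral minimizers]{Non-Polyhedral Minimizers in Capacity--Area\\ and Reverse Isoperimetric Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A planar convex body that minimizes a smooth bulk energy minus its perimeter, away from any constraint, is a polygon. In higher dimensions, the known results for such problems and for the P\'olya--Szeg\H{o} quotient $Q$ of capacity by area show that the Gaussian curvature vanishes. This suggests that minimizers are polytopes. We prove that they need not be. In $\R^5$ we construct a smooth potential $g$ for which the unique minimizer of $Q(K)+\int_Kg$ is the operator-norm ball of traceless symmetric $3\times3$ matrices. This body has no facet, and two of its principal curvatures are positive at every regular boundary point. The same holds with minus the surface area in place of $Q$. In every dimension $n\ge3$ we also construct a smooth potential for which the unique minimizer of $\int_Kg-S(K)$ has infinitely many facets. So the polygon theorem fails in all dimensions above two.
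\end{abstract}
\maketitle

\section{Introduction}
\subsection{The capacity--area problem and polyhedrality}
Let $K\subset\R^n$, $n\ge3$, be a convex body with nonempty interior and surface area $S(K)$. We normalize its Newtonian capacity by
\begin{equation}\label{eq:cap}
 \frac1{C(K)}=\min_\mu I(\mu),\qquad I(\mu)=\iint\frac{\dd\mu(x)\dd\mu(y)}{|x-y|^{n-2}},
\end{equation}
where $\mu$ ranges over probability measures on $K$. Put
\[
 Q(K)=\frac{C(K)^{(n-1)/(n-2)}}{S(K)}.
\]
P\'olya and Szeg\H{o} conjectured that in $\R^3$ the infimum of $Q$ is its value at a flat disk \cite{PS,CFG}.

Minimizing $Q$ is one of a family of problems in which area is to be made large, against a term of lower order, within the class of convex bodies. The basic member of the family is the reverse isoperimetric functional $\int_Kg-S(K)$. Oscillations increase area, so minimizers press against the convexity constraint. The structural question for the whole family is whether this forces them to be polytopes.

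\subsection{Earlier results}
In the plane the answer is yes. Lamboley and Novruzi \cite{LN} proved that the free boundary of a minimizer is locally polygonal for a class of functionals containing $\int_Kg-S(K)$, for every smooth $g$ of any sign. Lamboley, Novruzi and Pierre \cite{LNP1} added PDE energies.

For $n\ge3$ the known conclusions concern curvature. Bucur, Fragal\`a and Lamboley \cite[Theorem~4.5]{BFL} showed that the Gaussian curvature vanishes on $C^3$ parts of the boundary, for quotients that include $Q$. Interior energies on nonsmooth domains are treated in \cite{LNP2}. R.~Zhang and N.~Zhang \cite{ZZ}, continuing work of Fusco and Zhong described there, proved that one point of positive generalized curvature prevents local minimality of $Q$ in $\R^3$. Their competitors change $\int_Kg$ by $o(r^4)$ for continuous $g$, while the area gain has order $r^4$. Their theorem therefore holds for $Q+\int_Kg$ as well.

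There are parallel results for Newton's problem \cite{LRP} and for the volume product \cite{RSW,HHL}. In \cite{RSW} the vanishing of curvature is presented as strong evidence of polyhedrality. We know of no earlier proof or disproof of polyhedrality for the area-type problems above when $n\ge3$.

A proof of the P\'olya--Szeg\H{o} conjecture is announced in \cite{LXZZZ}, although the later paper \cite{ZZ} still treats it as open. Nothing below depends on its status.

\subsection{Main results}
Identify $\R^5$ with the space $E$ of traceless real symmetric $3\times3$ matrices, with the Frobenius inner product. Let
\[
 K_*=\{X\in E:\ -I\le X\le I\}.
\]
Its boundary consists of two smooth sheets, on which the largest eigenvalue is $1$ or the smallest is $-1$. They meet transversally along a smooth three-dimensional \emph{ridge}. Each sheet is ruled by flat two-dimensional disks, and its other two principal curvatures are positive.

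In both theorems, $B$ is any closed ball centered at the origin that contains the body in question in its interior. Some container is needed, because $S$ is unbounded on thin bodies.

\begin{theorem}\label{thm:curved}
Let $n=5$, and let $\Phi=Q$ or $\Phi=-S$. There is $g\in C^\infty(\R^5)$ such that $K_*$ is the unique minimizer of
\[
 \Phi(K)+\int_Kg\dd x
\]
among all convex bodies $K\subset B$. The potential can be taken even and invariant under conjugation by $\SO$.
\end{theorem}

So a minimizer can be curved at every regular boundary point. Vanishing of the Gaussian curvature cannot be improved to flatness by an argument that tolerates a smooth potential and works in all dimensions. The second theorem shows that finiteness already fails in $\R^3$.

\begin{theorem}\label{thm:facets}
For every $n\ge3$ there is a convex body $K_\infty\subset\R^n$ with infinitely many facets and the following property. For some $g\in C^\infty(\R^n)$, it is the unique minimizer of
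\[
 \int_Kg\dd x-S(K)
\]
among all convex bodies $K\subset B$.
\end{theorem}

Neither minimizer touches $\partial B$. Both are therefore strict local minimizers in the Hausdorff metric, with no constraint other than convexity.

\subsection{The two rigidity mechanisms}
A smooth potential can act on the gauge of $K$ as any linear functional with smooth density. In particular, it can charge at first order for any bending of the flat pieces of the boundary. The area, on the other hand, can gain the Dirichlet energy of the displacement. We need bodies for which the first quantity dominates the second.

On $K_*$, keeping all the disks flat is an elliptic first-order system for the displacement. A nonlinear Korn inequality (Lemma~\ref{lem:korn}) turns this into the required bound. As in Korn's first inequality, the last step uses a null Lagrangian.

The body $K_\infty$ is obtained by truncating a simplex infinitely often, at very small angles. We use a quantitative form of the classical fact that a simple subdivision determines its convex lifting up to scale and affine functions \cite{Johansen,Shephard}. The bounds are polynomial in the ratios of consecutive angles, and this allows a $C^\infty$ potential.

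\subsection{Scope}
Our potentials change sign and are not small. We do not decide whether $Q$ itself has a full-dimensional local minimizer in $\R^3$, and we prove nothing about the global conjecture. Polyhedrality for strictly positive or analytic potentials is also left open.

\section{Preliminaries and notation}
\subsection{Gauges}
For convex geometry we refer to \cite{Schneider}. If $0$ is interior to $K$, its gauge $p$ is the convex, positively $1$-homogeneous function with $K=\{p\le1\}$. We identify vectors with linear forms. Every average $\ell$ of gradients of $p$ satisfies $\ell\le p$. Surface area is monotone under inclusion, and
\begin{equation}\label{eq:area}
 S(K)=\int_{\Sph^{n-1}}p^{-n}|\nabla p|.
\end{equation}
The letters $c,C$ denote positive constants independent of the competitor $K$. Capacity always appears with an argument.

\subsection{Construction of the potential}
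Fix a body $K_0$ with gauge $p_0$, and an open cone $U\subset\R^n\setminus\{0\}$ of full measure on which $p_0$ is smooth. A \emph{smooth functional} is an expression
\[
 L(K)=\int(p-p_0)\,\omega\dd y,\qquad\omega\in C_c^\infty(\R^n\setminus\{0\}).
\]
A quantity depending on $K$ is \emph{controlled} if, for $K$ close to $K_0$, it is at most
\begin{equation}\label{eq:controlled}
 L(K)+C\int_Z(p-p_0)^2\dd y
\end{equation}
for some smooth functional $L$ and some compact $Z\subset U$. Sums and positive multiples of controlled quantities are controlled.

\begin{proposition}\label{prop:potential}
Let $B$ contain $K_0$ in its interior, and let $\Phi$ be bounded below on the convex bodies in $B$. If $\Phi(K_0)-\Phi(K)$ is controlled, then for some $g\in C^\infty(\R^n)$ the body $K_0$ is the unique minimizer of $\Phi(K)+\int_Kg$ in $B$.
\end{proposition}
\begin{proof}
Take $L$, $\omega$ and $Z$ from \eqref{eq:controlled}. Put $\gamma(\theta)=\int_0^\infty\omega(s\theta)s^n\dd s$. Let $g_1$ be smooth, with $g_1(s\theta)=-\gamma(\theta)s^{-n-1}$ outside a small ball inside $K_0$. For $K$ near $K_0$, polar coordinates give
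\[
 \int_Kg_1-\int_{K_0}g_1=\int_{\Sph^{n-1}}\gamma\,(p-p_0)=L(K).
\]
Choose nonnegative $\zeta_j\in C_c^\infty(U)$ whose positivity sets cover $U$. If $\varepsilon_j>0$ decreases fast enough, then $g_2=\sum_j\varepsilon_j\zeta_j(p_0-1)$ is smooth on $\R^n$, and
\[
 \mathcal R(K):=\int_Kg_2-\int_{K_0}g_2=\int_{K\triangle K_0}|g_2|.
\]
This is positive for $K\ne K_0$. Integration along rays gives $\mathcal R(K)\ge c\int_Z(p-p_0)^2$ on a fixed neighborhood of $K_0$. Outside that neighborhood, $\mathcal R$ has a positive lower bound by Blaschke selection. So $g=g_1+Mg_2$ works for large $M$.
\end{proof}

\subsection{Area loss under inclusion}
For a gauge $q$, write $\Delta q$ for the nonnegative measure $\Delta_{\Sph}q+(n-1)q$ on $\Sph^{n-1}$.

\begin{lemma}\label{lem:slack}
Let $K\subset P$ lie between two fixed balls centered at $0$. Let their gauges be $p\ge q$, and put $w=p-q$. Then, with integrals over $\Sph^{n-1}$,
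\[
 \int w\dd\Delta q\le C\bigl(S(P)-S(K)\bigr),\qquad
 \int|\nabla_{\Sph}w|^2\le\int w\dd\Delta q+(n-1)\int w^2.
\]
\end{lemma}
\begin{proof}
By averaging over small rotations, we may assume that both gauges are smooth. Put $p_t=q+tw$. The boundary of $\{p_t\le1\}$ moves inward with speed at least $cw$. The matrix $D^2p_t\ge0$ annihilates the radial direction, which is uniformly transversal to this boundary. So the mean curvature is at least $c\Delta p_t\ge c(1-t)\Delta q$. Integrating the first variation of area over $0\le t\le1$ gives the first inequality. The second follows from integration by parts and $\Delta p\ge0$.
\end{proof}

\section{Rigidity of the ruled boundary}\label{sec:rigidity}
In Sections~\ref{sec:rigidity}--\ref{sec:proof} we take $K_0=K_*$. Write $\lambda_1\ge\lambda_2\ge\lambda_3$ for the eigenvalues of $X\in E$. Then $p_0=\max(\lambda_1,-\lambda_3)$, and we take $U=\{\lambda_2\ne0\}$.

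The bounds that we finally need are continuous under Hausdorff convergence. We may therefore assume that $p$ is smooth away from $0$, as long as constants use only its Lipschitz bound. We treat the sheet $\lambda_1=1$. The other sheet is handled by applying the same arguments to $-K$.

\subsection{Coordinates on a sheet}
For a traceless symmetric $2\times2$ matrix $A$, with operator norm $\|A\|$, put
\[
 Z(A)=\begin{pmatrix}1&0\\0&-\frac12I+A\end{pmatrix},\qquad
 f(R,A)=p\bigl(RZ(A)R^T\bigr)-1\quad(R\in\SO).
\]
The sheet consists of the points $RZ(A)R^T$ with $\|A\|\le\frac12$, and the ridge corresponds to $\|A\|=\frac12$. The function $f$ is convex in $A$. Let $\D=\{\|A\|<\frac14\}$, and let $\dd R$ be Haar measure.

The map $(s,R,A)\mapsto sRZ(A)R^T$ is a submersion into $U$ for $s>0$ and $\|A\|<\frac12$. So $\iint f\psi(A)\dd A\dd R$ is a smooth functional for each $\psi\in C_c^\infty(\{\|A\|<\frac12\})$. Also, $\|f\|^2:=\iint_\D f^2$ is controlled.

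Write
\[
 R^T\nabla p\bigl(RZ(A)R^T\bigr)R=e_1e_1^T-\tfrac13I+Y(R,A),\qquad\xi=(Y_{21},Y_{31}).
\]
By convexity, $Y\to0$ uniformly on $\SO\times\D$ as $K\to K_*$.

For $v\in\R^2=e_1^\perp$, let $X_v$ be the left-invariant field generated by $\Omega_v=ve_1^T-e_1v^T$. Let $X_1,X_2$ correspond to the standard basis of $\R^2$, and put
\[
 X_3=[X_1,X_2],\qquad\nabla'=(X_1,X_2),\qquad\Delta'=X_1^2+X_2^2.
\]
The commutator $[\Omega_v,Z(A)]$ is off-diagonal, with first column $(\frac32I-A)v$. Hence
\begin{equation}\label{eq:grad}
 \nabla'f=(3I-2A)\xi,\qquad
 X_v^2f=D^2p\bigl([\Omega_v,Z],[\Omega_v,Z]\bigr)+O(|v|^2),
\end{equation}
where $D^2p$ is written in the frame $R$. In the same way, $f(\cdot,A)$ is uniformly semiconvex along all one-parameter subgroups.

The field $X_3$ generates rotations about $e_1$, and these rotate $A$. Moving the derivative onto the weight gives
\begin{equation}\label{eq:spin}
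 \Bigl|X_3\int f\psi\dd A\Bigr|\le C_\psi\int_\D|f|\dd A\qquad(\psi\in C_c^\infty(\D)).
\end{equation}

\subsection{A nonlinear Korn inequality}
\begin{lemma}\label{lem:korn}
Put $\cE=\iint_\D|\xi|^2$ and $\Gamma=\iint_\D\Delta_Af$. Then
\[
 \cE\le C\bigl(\Gamma+\|f\|^2\bigr).
\]
In particular, $\cE$ is controlled.
\end{lemma}
\begin{proof}
\emph{Step 1: a weighted estimate.} Suppose that $u$ is smooth on $\SO$ and $X_v^2u\ge-C|v|^2$ for all $v$. Integration by parts gives
\[
 \int\Delta'u\,|\nabla'u|^2=-2\int\sum_{i,j=1}^2X_iu\,X_ju\,X_iX_ju\le C\int|\nabla'u|^2.
\]
Let $u_1,u_2$ be two such functions, and choose $C_0$ with $\Delta'u_1+C_0\ge0$. Apply the last inequality to $u=u_1+u_2$ and to $\tilde u=u_1+2u_2$. The weight $\Delta'u_1+C_0$ is at most $\Delta'u+C$ and at most $\Delta'\tilde u+C$. Since $u_2=\tilde u-u$, we obtain
\begin{equation}\label{eq:weighted}
 \int(\Delta'u_1+C_0)|\nabla'u_2|^2\le C\int\bigl(|\nabla'u_1|^2+|\nabla'u_2|^2\bigr).
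\end{equation}

\emph{Step 2: oscillation of $\xi$ along a disk.} The derivatives $\partial_A\xi$ are mixed entries of the nonnegative matrix $D^2p$. By \eqref{eq:grad}, for large $C_0$,
\[
 |\partial_A\xi|^2\le C\,\Delta_Af\,(\Delta'f+C_0).
\]
Put $e(A)=\int|\xi(R,A)|^2\dd R$ and $\Gamma(A)=\int\Delta_Af(R,A)\dd R$. For $A,A'\in\D$, let $A_s=(1-s)A+sA'$. By the Cauchy--Schwarz inequality and \eqref{eq:weighted},
\begin{align*}
 \int|\xi(R,A)-\xi(R,A')|^2\dd R
 &\le C\int_0^1\!\!\int|\partial_A\xi(R,A_s)|\bigl(|\xi(R,A)|+|\xi(R,A')|\bigr)\dd R\dd s\\
 &\le C\int_0^1\Gamma(A_s)^{1/2}\bigl(e(A_s)+e(A)+e(A')\bigr)^{1/2}\dd s.
\end{align*}
Now average over $A,A'\in\D$. The distribution of $A_s$ has a density bounded uniformly in $s$. If $\bar\xi(R)$ is the mean of $\xi(R,\cdot)$ on $\D$, then
\begin{equation}\label{eq:osc}
 \delta^2:=\iint_\D|\xi-\bar\xi|^2\le C\,\Gamma^{1/2}\cE^{1/2}.
\end{equation}

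\emph{Step 3: ellipticity.} Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_2=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Choose $\psi_i\in C_c^\infty(\D)$ with $\int\psi_i=0$ and $\int\psi_iA\dd A=-\sigma_i/2$. Put $f_i=\int f\psi_i\dd A$. By \eqref{eq:grad},
\[
 \|\nabla'f_i-\sigma_i\bar\xi\|_{L^2}\le C\delta.
\]
We have $\det(\sigma_1\bar\xi,\sigma_2\bar\xi)=-|\bar\xi|^2$. On the other hand, \eqref{eq:spin} gives
\[
 \Bigl|\int\det(\nabla'f_1,\nabla'f_2)\Bigr|=\Bigl|\int f_1X_3f_2\Bigr|\le C\|f\|^2.
\]
Thus $\|\bar\xi\|_{L^2}^2\le C(\delta^2+\|f\|^2)$. With \eqref{eq:osc}, this gives $\cE\le C\Gamma^{1/2}\cE^{1/2}+C\|f\|^2$, which implies the inequality.

Finally, choose $\eta\in C_c^\infty(\{\|A\|<\frac12\})$ with $\eta\ge\mathbf1_\D$. Since $\Delta_Af\ge0$, we have $\Gamma\le\iint f\Delta\eta$. The right side is a smooth functional.
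\end{proof}

\subsection{An envelope of averaged supporting planes}
Fix a radial probability density $\psi\in C_c^\infty(\D)$, and put
\[
 \ell_R=\int\nabla p\bigl(RZ(A)R^T\bigr)\psi(A)\dd A,\qquad
 \widehat Y(R)=\int Y(R,A)\psi(A)\dd A.
\]
The form $\ell_R$ depends only on the line through $Re_1$, and $\ell_R\le p$. On its own disk,
\[
 \ell_R\bigl(RZ(A)R^T\bigr)=1+a(R,A),\qquad a(R,A):=\langle\widehat Y(R),Z(A)\rangle.
\]
Euler's identity gives
\begin{equation}\label{eq:a}
 a(R,A)=\int\bigl[f(R,A')+\nabla_Af(R,A')\cdot(A-A')\bigr]\psi(A')\dd A'.
\end{equation}
So $a$ is affine in $A$, and $a\le f$. After integration by parts, the coefficients of $a$ are integrals of $f$ against weights in $C_c^\infty(\D)$. Define
\[
 q^+=\max_R\ell_R\le p,\qquad h^+=q^+-\lambda_1.
\]

\begin{lemma}\label{lem:envelope}
There is a function $G^+\ge0$ on $\SO$ such that $\int(G^+)^2$ is controlled, $\sup G^+\to0$ as $K\to K_*$, and the following holds. At $X=RZ(A)R^T$ with $\|A\|\le1$,
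\[
 |h^+(X)-a(R,A)|\le CG^+(R)^2,\qquad|a(R,A)|+|\nabla h^+(X)|\le CG^+(R).
\]
The gradient bound holds for every subgradient of $q^+$.
\end{lemma}
\begin{proof}
Each smooth weight is a difference of two nonnegative ones. By \eqref{eq:grad} and \eqref{eq:a}, there are finitely many functions $b_j=\int f\chi_j\dd A$, with $0\le\chi_j\in C_c^\infty(\D)$, such that
\[
 |\widehat Y|+\sup_{\|A\|\le1}|\nabla_Ra|\le C\tau,\qquad\tau:=\sum_j\bigl(|b_j|+|\nabla b_j|\bigr).
\]
Here $\nabla$ is the full gradient on $\SO$. Let $G^+$ be the Hardy--Littlewood maximal function of $\tau$. By \eqref{eq:grad}, \eqref{eq:spin} and the maximal theorem,
\[
 \int(G^+)^2\le C(\cE+\|f\|^2).
\]
This is controlled by Lemma~\ref{lem:korn}. Also, $\sup G^+\le\sup\tau\to0$.

Each $b_j$ is uniformly Lipschitz and semiconvex. Monotonicity of the gradient of a convex function shows that $|\nabla b_j(R')|$ is at most $C$ times the sum of $s$ and the mean of $|\nabla b_j|$ on $B(R',s)$. Take $s=c\tau(R')$ with $c$ small, and use the Lipschitz bound for the terms $|b_j|$. It follows that $\tau(R')$ is at most $C$ times the mean of $\tau$ on $B(R',s)$. If $\operatorname{dist}(R,R')\le d$ and $\tau(R')\ge\varepsilon d$, this ball lies in a ball about $R$ of comparable radius. Hence, for every $\varepsilon>0$,
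\begin{equation}\label{eq:maximal}
 \sup_{B(R,d)}\tau\le\varepsilon d+C_\varepsilon G^+(R).
\end{equation}

Let $\ell_{R'}$ attain the maximum at $X$. We may take $R'=R\exp\Omega_v$ with $d=|v|\le\pi/2$. Then $R'^TXR'=Z(A)+O(d)$. Since $\|A\|\le1$, the $(1,1)$ entry of this matrix is at most $1-\frac12\sin^2d$. Using \eqref{eq:maximal} with small $\varepsilon$, we get
\begin{align*}
 0\le\ell_{R'}(X)-\ell_R(X)&\le-cd^2+a(R',A)-a(R,A)+Cd\,\tau(R')\\
 &\le-\tfrac c2d^2+Cd\,G^+(R).
\end{align*}
So $d\le CG^+(R)$, and $\ell_{R'}(X)-\ell_R(X)\le CG^+(R)^2$. Moreover,
\[
 |\ell_{R'}-\nabla\lambda_1(X)|\le C\bigl(d+\tau(R')\bigr)\le CG^+(R).
\]
Every subgradient of $q^+$ at $X$ is a convex combination of such forms $\ell_{R'}$.
\end{proof}

\section{Area and capacity estimates}
Define $q^-$, $h^-=q^-+\lambda_3$ and $G^-$ in the same way for the other sheet. Put
\[
 q=\max(q^+,q^-),\qquad P=\{q\le1\}\supset K.
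\]
As $K\to K_*$, we have $h^\pm\to0$ uniformly on $\Sph^4$.

For an ordered eigenframe $R$, let $G(R)$ be the sum of $G^+(R)$ and the value of $G^-$ at the reversed frame. Then $\int G^2$ is controlled. Lemma~\ref{lem:envelope} and \eqref{eq:a} have the following consequence. If $m$ is a fixed finite $\SO$-invariant signed measure on one closed sheet, or on its radial projection to $\Sph^4$, then
\begin{equation}\label{eq:linear}
 \int h^\pm\dd m=L_m(K)+O\Bigl(\int G^2\Bigr)
\end{equation}
for a smooth functional $L_m$.

Let $X(R,t)$ have eigenframe $R$, with $\lambda_1-\lambda_3=1$ and $\lambda_2=t$. Then
\[
 (q^+-q^-)(X(R,t))=-t+h^+-h^-.
\]
Lemma~\ref{lem:envelope} applies to both sheets when $|t|\le\frac16$. So the ridge $\{q^+=q^-\}$ of $P$ is a Lipschitz graph $t=t^*(R)$, and
\begin{equation}\label{eq:ridge}
 |t^*|+|\nabla t^*|\le CG\quad\text{almost everywhere}.
\end{equation}

\subsection{The area of the envelope}
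\begin{lemma}\label{lem:area}
The quantity $S(P)-S(K_*)$ is controlled.
\end{lemma}
\begin{proof}
Write $F(q)=q^{-5}|\nabla q|$, and let $D_\pm=\{\pm\lambda_2<0\}\subset\Sph^4$. On $D_\pm$ we have $q=q^\pm$, except where $t$ lies between $0$ and $t^*(R)$. Since $|\nabla\lambda_1|=|\nabla\lambda_3|$, on this exceptional set
\[
 |F(q^+)-F(q^-)|\le C(|t|+G)\le CG.
\]
Its width is $O(G)$. So \eqref{eq:area} gives
\[
 S(P)=\sum_\pm\int_{D_\pm}F(q^\pm)+O\Bigl(\int G^2\Bigr).
\]
On $D_+$, Taylor expansion gives
\[
 F(q^+)=F(\lambda_1)+\alpha h^++\beta\cdot\nabla_{\Sph}h^++O(G^2).
\]
The coefficients $\alpha,\beta$ are invariant and smooth up to $\partial D_+$. After integration by parts, the linear terms become $\int h^+\dd m$ for a finite invariant measure $m$ on $\overline{D_+}$. Apply \eqref{eq:linear}, and argue in the same way on $D_-$.
\end{proof}

\subsection{The equilibrium measure}
Let $\mu=\sigma\dd S$ be the minimizer in \eqref{eq:cap} for $K_*$. It is $\SO$-invariant. The normals of the two sheets meet at the angle $\pi/3$. So the exterior wedge has opening $4\pi/3$ and harmonic exponent $3/4$.

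Near a ridge point, $K_*$ contains cones arbitrarily close to its tangent wedge. Compare the equilibrium potential with the homogeneous harmonic function outside such a cone. This shows that the potential is H\"older continuous at the ridge, with any exponent below $3/4$. We use the exponent $2/3$. The boundary gradient estimate on the smooth sheets then gives
\begin{equation}\label{eq:sigma}
 \sigma(x)\le C\operatorname{dist}(x,\text{ridge})^{-1/3}.
\end{equation}
In particular, $\sigma\in L^2$. Let $\nu$ be the outer unit normal.

\begin{lemma}\label{lem:energy}
Let $T=\operatorname{Id}+V:\partial K_*\to\R^5$ be bi-Lipschitz, with fixed constants. For all small $s>0$,
\[
 I(T_\#\mu)-I(\mu)\le-c_0\int\sigma^2\,V\cdot\nu\dd S+Cs^{1/3}\int|\nabla V|^2\dd S+C_s\int|V|^2\dd\mu,
\]
where $c_0>0$ is a dimensional constant.
\end{lemma}
\begin{proof}
If $|z'|$ and $|z|$ are comparable, then
\[
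 |z'|^{-3}\le|z|^{-3}-3|z|^{-5}z\cdot(z'-z)+C|z|^{-5}|z'-z|^2.
\]
Take $z=x-y$ and $z'=Tx-Ty$, and integrate. By symmetry, the linear term is twice the $\mu$-integral of $V$ against the principal-value gradient of the potential of $\mu$. That potential is constant inside $K_*$. By the jump relation for single layers with $L^2$ density on a Lipschitz surface \cite{Verchota}, its principal-value gradient is $-\frac12c_0\sigma\nu$. This gives the first term.

In the quadratic term, pairs with $|x-y|\ge s$ contribute at most $C_s\int|V|^2\dd\mu$. For the other pairs, use finitely many bi-Lipschitz charts in $\R^4$ in which $\sigma\le C|x_1|^{-1/3}$. Estimate $V(x)-V(y)$ along the segment from $x$ to $y$. The contribution is at most
\[
 C\int|\nabla V(z)|^2\int_0^1\!\!\int_{|h|<Cs}\frac{\dd h\dd t}{|h|^3\,|z_1-th_1|^{1/3}\,|z_1+(1-t)h_1|^{1/3}}\dd z.
\]
Integration in $h_2,h_3,h_4$ replaces $|h|^{-3}$ by at most $C(1+|\log(s/|h_1|)|)$. Now apply H\"older's inequality in $h_1$, with exponents $5,\frac52,\frac52$. The integral in $h$ is at most $Cs^{1/3}(t(1-t))^{-1/3}$, uniformly in $z$.
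\end{proof}

\subsection{Transport to the competitor}
The competitor may be rounded near the ridge. The resulting loss of capacity has to be paid for by the loss of area
\[
 \mathcal S=S(P)-S(K)\ge0.
\]

\begin{lemma}\label{lem:transport}
There is a map $T:\partial K_*\to\partial K$ such that $I(T_\#\mu)-I(\mu)-\varepsilon\mathcal S$ is controlled for each $\varepsilon>0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the map onto $\partial P$.} Fix $\beta\in C_c^\infty((-\frac16,\frac16))$ with $\beta(0)=1$. Let $\Psi$ be the $1$-homogeneous map that sends $X(R,t)$ to $X(R,t+\beta(t)t^*(R))$. On $\partial K_*$ put
\[
 \Theta=\Psi/q(\Psi),\qquad V_1=\Theta-\operatorname{Id}.
\]
The map $\Theta$ preserves eigenframes, and it sends each sheet onto the corresponding sheet of $\partial P$. By Lemma~\ref{lem:envelope} and \eqref{eq:ridge},
\[
 |V_1|+|\nabla V_1|\le CG.
\]
On the first sheet, expanding $q^+(\Theta)=1$ gives $\nabla\lambda_1\cdot V_1=-h^++O(G^2)$. The second sheet is analogous. The measure $\sigma^2\dd S$ is finite and invariant. By \eqref{eq:linear}, all three terms in Lemma~\ref{lem:energy} are controlled when $V=V_1$.

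\emph{Step 2: the remaining gap.} Put
\[
 W=(p-q)\circ\Theta\ge0,\qquad T=\frac{\Theta}{1+W},\qquad V_2=T-\Theta.
\]
Then $T$ maps onto $\partial K$ and is uniformly bi-Lipschitz. We have $|V_2|\le CW$ and $|\nabla V_2|\le C(W+|\nabla W|)$. Also, $\|W\|_\infty\to0$ as $K\to K_*$.

Let $W_0(R)$ be the value of $W$ at the ridge point with frame $R$. The gradient of $q$ jumps by at least $c$ across the ridge of $P$. So $\Delta q$ dominates a multiple of the area measure there. Lemma~\ref{lem:slack} gives
\begin{equation}\label{eq:slack}
 \int W_0\dd R+\int|\nabla W|^2\dd S\le C\mathcal S+C\|W\|_\infty\,\Xi,\qquad\Xi:=\int(1+\sigma^2)W\dd S.
\end{equation}

Next we bound $\Xi$. Fix a small $\eta>0$. Choose $0\le\chi\in C_c^\infty(\{\|A\|<\frac12\})$ equal to one for $\|A\|\le\frac12-\frac\eta2$, and put
\[
 H(R)=\int(f-a)\chi\dd A.
\]
Then $\int H\dd R$ is a smooth functional. The function $f-a$ is nonnegative and convex in $A$. So $f-a\le C_\eta H(R)$ for $\|A\|\le\frac12-\eta$.

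On the first sheet of $P$, the points with eigenframe $R$ are multiples of $RZ(r\sigma_2)R^T$, where $0\le r\le r^*(R)$ and $|r^*-\frac12|\le CG$. At these matrices, Lemma~\ref{lem:envelope} gives
\[
 f-a-CG^2\le p-q\le f-a.
\]
Hence $W\le C_\eta H$ where $r\le\frac12-\eta$. On the remaining collar, convexity in $r$ gives $W\le C_\eta H+C(W_0+G^2)$. By \eqref{eq:sigma}, the collar has measure $O(\eta^{1/3})$ with respect to $(1+\sigma^2)\dd S$, once $K$ is close enough to $K_*$.

Add the corresponding bounds on the second sheet, use \eqref{eq:slack}, and absorb the term containing $\|W\|_\infty\Xi$. We obtain
\begin{equation}\label{eq:Xi}
 \Xi\le C\eta^{1/3}\mathcal S+(\text{a controlled quantity}),
\end{equation}
with $C$ independent of $\eta$.

\emph{Step 3: conclusion.} Apply Lemma~\ref{lem:energy} to $V=V_1+V_2$. By \eqref{eq:slack}, the terms involving $V_2$ are at most
\[
 C\,\Xi+Cs^{1/3}\mathcal S+C_s\|W\|_\infty\,\Xi.
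\]
For $K$ close to $K_*$ we have $C_s\|W\|_\infty\le1$. Use \eqref{eq:Xi}, with $s$ and $\eta$ small in terms of $\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:curved}}\label{sec:proof}
Since $K\subset P$, Lemma~\ref{lem:area} shows that $S(K)-S(K_*)$ is controlled. Proposition~\ref{prop:potential} gives the theorem for $\Phi=-S$.

For $\Phi=Q$, \eqref{eq:cap} gives $C(K)\ge1/I(T_\#\mu)$ and $C(K_*)=1/I(\mu)$. Use $\log x\le x-1$ to obtain
\begin{align*}
 \frac{Q(K_*)-Q(K)}{Q(K_*)}&\le\log\frac{Q(K_*)}{Q(K)}\\
 &\le\frac43\,\frac{I(T_\#\mu)-I(\mu)}{I(\mu)}+\frac{S(P)-S(K_*)}{S(K_*)}-\frac{\mathcal S}{S(K_*)}.
\end{align*}
The right side is controlled, by Lemma~\ref{lem:area} and Lemma~\ref{lem:transport} with $\varepsilon=3I(\mu)/(4S(K_*))$. The resulting bound extends from smooth bodies to all bodies near $K_*$ by continuity. Since $Q\ge0$, Proposition~\ref{prop:potential} applies.

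Conjugations and the map $X\mapsto-X$ preserve $K_*$, $B$ and $\Phi$. Averaging $g$ over the group that they generate keeps $K_*$ as the unique minimizer.\qed

\section{An iterated truncation and the proof of Theorem~\ref{thm:facets}}
\subsection{The body}
Write $y=(x,z)\in\R^{n-1}\times\R$. Let $u_1,\dots,u_n$ be the unit vertices of a regular simplex centered at $0\in\R^{n-1}$, and extend the sequence with period $n$. Fix an integer $m$, large in terms of $n$. For $k\ge1$ put
\[
 \theta_k=2^{-(k+m)^2},\qquad r_k=2^{-k},\qquad\ell_k(x,z)=z+\theta_k(u_k\cdot x-r_kz).
\]
Let $\ell_0=-z$, and define
\[
 p_0=\sup_{k\ge0}\ell_k,\qquad K_\infty=\{p_0\le1\}.
\]
The forms $\ell_0,\dots,\ell_n$ bound a simplex containing $0$. Away from the positive $z$-axis, the supremum is locally a finite maximum. Let $U_i$ be the interior of the cone $\{p_0=\ell_i\}$. Then $U=\bigcup_iU_i$ has full measure.

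We have $\theta_{k+1}/\theta_k\le2^{-2m}$ and $\theta_k/\theta_{k+n}\le2^{Ck}$. Once $m$ is fixed, constants may depend on $m$ and $n$, but not on the indices.

\begin{lemma}\label{lem:cells}
For $i\ge1$, the cone $U_i$ contains a ball of radius $cr_i$ centered on $\{z=1\}$. For $j\in\{i+1,i+2\}$ there is a ball of radius $cr_i$, centered on $\{\ell_i=\ell_j\}\cap\{z=1\}$, on which $p_0=\max(\ell_i,\ell_j)$. On these balls $|x|$ is comparable to $r_i$.
\end{lemma}
\begin{proof}
Work in the chart $z=1$. Within distance $r_i/8$ of $x=\frac32r_iu_i$, we have $\ell_l<1$ for $l<i$ and $\ell_i-1\ge\theta_ir_i/4$. For $l>i$ we have $\ell_l-1\le C\theta_{i+1}r_i$. This proves the first assertion.

For the second, take the multiple $x$ of $u_i+u_j$ with $u_i\cdot x=u_j\cdot x=r_i$. Since $n\ge3$, its inner products with the other directions are negative. Within distance $r_i/8$ of this point, $\ell_j-1\ge\theta_jr_i/4$, and $\ell_l<1$ for all $l<j$ other than $i$. For $l>j$ we have $\ell_l-1\le C\theta_{j+1}r_i$. Finally, $\{\ell_i=\ell_j\}$ passes within $Cr_i\theta_j/\theta_i$ of the point.
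\end{proof}

In particular, $K_\infty$ has infinitely many facets.

Choose smooth probability densities $\psi_i$ supported in the first family of balls, with $\|\psi_i\|_{C^s}\le2^{C_si}$ for each $s$. Choose a smooth probability density $\psi_0$ with compact support in $U_0$. For a competitor $K$ with gauge $p$, put
\begin{equation}\label{eq:planes}
 \tilde\ell_i=\int\nabla p\,\psi_i\le p,\qquad\varphi_i=\tilde\ell_i-\ell_i=-\int(p-p_0)\nabla\psi_i.
\end{equation}
We measure the first planes by the norms
\[
 N_k(\varphi)=\max\Bigl\{|\varphi_0|,\ |\varphi_1|,\ \max_{1\le i<k}\frac{|\varphi_i-\varphi_{i+1}|}{\theta_i}\Bigr\}.
\]
They increase with $k$. For $1\le i<j\le k$, they satisfy $|\varphi_j|\le CN_k$ and $|\varphi_i-\varphi_j|\le C\theta_iN_k$. Put $\varepsilon_k=c_1r_k$, with $c_1>0$ small.

\subsection{The area of one truncation}
For arbitrary $\varphi$, let $P_k(\varphi)=\{\ell_i+\varphi_i\le1,\ 0\le i\le k\}$. Put
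\[
 D_k(\varphi)=S(P_{k-1}(\varphi))-S(P_k(\varphi)).
\]

\begin{lemma}\label{lem:cut}
Let $k>n$. On $\{N_k\le\varepsilon_k\}$, the function $D_k$ is smooth and depends only on $\varphi_{k-n},\dots,\varphi_k$. This function and its first two derivatives, measured in the norm $N_k$, are bounded by $2^{Ck}\theta_k^2$. Also, $U_k\subset\{|x|\le Cr_kz\}$.
\end{lemma}
\begin{proof}
Write $\tilde\ell_j=\ell_j+\varphi_j$. Omit one index $i$ from $\{k-n,\dots,k\}$, and let $j'$ be the largest remaining index. Solve
\[
 \theta_j^{-1}(\tilde\ell_j-\tilde\ell_{j'})(x,1)=0
\]
for the other $n-1$ remaining indices $j$. This is a small perturbation of the uniformly invertible system $u_j\cdot x=r_j$. So its solution lies within $O(2^{-m}r_k+N_k)$ of a vertex of the simplex
\[
 \{x:u_j\cdot x\le r_j,\ k-n\le j<k\}.
\]
The solution has bounded derivatives in $\varphi$. Put $v_i=(x,1)/\tilde\ell_{j'}(x,1)$. All the forms with a remaining index equal one at $v_i$.

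For $1\le l<l'\le k$, at this solution,
\[
 (\tilde\ell_l-\tilde\ell_{l'})(x,1)=\theta_l\bigl(u_l\cdot x-r_l+O(2^{-m}r_k+N_k)\bigr).
\]
This is negative in each of the following cases:
\begin{itemize}
\item $l=i<k$ and $l'=k$, since the unperturbed vertex has $u_i\cdot x<0$;
\item $i=l'=k$ and $l=k-1$, since it has $u_{k-1}\cdot x<0$;
\item $l<k-n$ and $l'=j'$, since it has $u_l\cdot x\le2^{-n}r_l$.
\end{itemize}
The first two cases show that the $v_i$ are the vertices of the simplex
\[
 \{\tilde\ell_k\ge1\}\cap\{\tilde\ell_j\le1,\ k-n\le j<k\}.
\]
The third case, together with $\tilde\ell_0(v_i)<0$, shows that this simplex lies in $P_{k-1}$. It is therefore exactly the part removed at step $k$. For $\varphi=0$, this also gives the assertion about $U_k$.

Let $a_j$ be the facet areas of the simplex, and let $\nu_j=\tilde\ell_j/|\tilde\ell_j|$. The relation $\sum_{j<k}a_j\nu_j=a_k\nu_k$ gives
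\[
 D_k=\sum_{j=k-n}^{k-1}a_j-a_k=\frac12\sum_{j=k-n}^{k-1}a_j|\nu_j-\nu_k|^2.
\]
Each $a_j$ is a constant multiple of the determinant of $\nu_j$ and $n-1$ edge vectors. So $a_j$ is bounded with its first two derivatives. The vectors $\nu_j-\nu_k$ and their first two derivatives are $O(\theta_{k-n})$. This proves the estimate.
\end{proof}

\subsection{The cost of moving the ridges}
Let
\[
 \chi(y)=\eta(y)\exp\bigl(-\tfrac12\log^2|x|\bigr),
\]
where $0\le\eta\in C_c^\infty(\R^n\setminus\{0\})$ equals one on the balls of Lemma~\ref{lem:cells}. The function $\chi$ is smooth. On the balls with first index $i$, it is at least $2^{-Ci}\theta_i^{1/2}$. Define
\[
 \mathcal P(K)=\sum_{i\ge0}\int_{U_i}\chi\,(p-\tilde\ell_i)\ge0.
\]
By \eqref{eq:planes}, $\mathcal P$ has the form $\int(p-p_0)\omega$ with
\[
 \omega=\chi+\sum_i\Bigl(\int_{U_i}\chi(y)\,y\dd y\Bigr)\cdot\nabla\psi_i.
\]
Lemma~\ref{lem:cut} shows that the coefficients in this sum decay faster than every exponential in $i$. So $\mathcal P$ is a smooth functional. It follows that
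\[
 \mathcal Q=|\varphi_0|^2+|\varphi_1|^2+|\varphi_2|^2+\mathcal P
\]
is controlled.

\begin{lemma}\label{lem:pin}
For every $k\ge2$, we have $\mathcal Q\ge2^{-Ck}\theta_k^{3/2}\min(N_k,N_k^2)$.
\end{lemma}
\begin{proof}
Since $p\ge\tilde\ell_j$ for every $j$, we have $\mathcal Q\ge\mathcal Q_k(\varphi)$, where
\[
 \mathcal Q_k(\varphi)=|\varphi_0|^2+|\varphi_1|^2+|\varphi_2|^2+\sum_{i\le k}\int_{U_i}\chi\max_{j\le k}(\tilde\ell_j-\tilde\ell_i).
\]
This is a convex function of $\varphi$ that vanishes at $0$. It is therefore enough to prove $\mathcal Q_k\ge2^{-Ck}\theta_k^{3/2}N_k^2$ when $N_k\le\varepsilon_k$. Larger values of $N_k$ then follow by scaling $\varphi$.

For $i\ge1$ and $j\in\{i+1,i+2\}$ with $j\le k$, decompose
\[
 \varphi_i-\varphi_j=t_{ij}(\ell_i-\ell_j)+e_{ij},\qquad e_{ij}\perp\ell_i-\ell_j.
\]
Consider the ball of Lemma~\ref{lem:cells} for this pair. Take a line normal to $\{\ell_i=\ell_j\}$, through a point $y$ of this hyperplane in the middle half of the ball.

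Along the line, $\tilde\ell_i-\tilde\ell_j$ has slope comparable to $\theta_i$, and its value at $y$ is $e_{ij}\cdot y$. Its zero lies in the ball because $N_k\le\varepsilon_k$. Between this zero and $y$, the integrand in $\mathcal Q_k$ is at least $\chi|\tilde\ell_i-\tilde\ell_j|$. Integrate along the line, and then over $y$. This gives
\begin{equation}\label{eq:edge}
 \mathcal Q_k\ge2^{-Ci}\theta_i^{1/2}\,\frac{|e_{ij}|^2}{\theta_i}\ge2^{-Ck}\theta_k^{3/2}\Bigl(\frac{|e_{ij}|}{\theta_i}\Bigr)^2.
\end{equation}

Adding the decompositions around the triple $i,i+1,i+2$ gives
\begin{multline*}
 (t_{i,i+1}-t_{i,i+2})(\ell_i-\ell_{i+1})+(t_{i+1,i+2}-t_{i,i+2})(\ell_{i+1}-\ell_{i+2})\\
 =e_{i,i+2}-e_{i,i+1}-e_{i+1,i+2}.
\end{multline*}
The two forms on the left have sizes comparable to $\theta_i$ and $\theta_{i+1}$. Their directions are uniformly independent, because $u_i$ and $u_{i+1}$ are independent when $n\ge3$. Hence
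\[
 |t_{i+1,i+2}-t_{i,i+1}|\le\frac C{\theta_{i+1}}\bigl(|e_{i,i+1}|+|e_{i+1,i+2}|+|e_{i,i+2}|\bigr).
\]
Sum these bounds, starting from $|t_{12}|\le C(|\varphi_1|+|\varphi_2|)$. We obtain
\[
 N_k\le2^{Ck}\Bigl(|\varphi_0|+|\varphi_1|+|\varphi_2|+\max_{i,j}\frac{|e_{ij}|}{\theta_i}\Bigr).
\]
Together with \eqref{eq:edge}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:facets}}
Put $S_n(\varphi)=S(P_n(\varphi))$, which is smooth near $0$. Define
\[
 L(K)=\mathrm dS_n(0)\varphi-\sum_{j>n}\mathrm dD_j(0)\varphi=\sum_i\Lambda_i\cdot\varphi_i.
\]
Lemma~\ref{lem:cut} gives $|\Lambda_i|\le2^{Ci}\theta_i$ for $i\ge1$. By \eqref{eq:planes}, $L$ is a smooth functional.

Let $K$ be close to $K_\infty$, so that $N_n\le\varepsilon_n$. Let $k$ be the last index with $N_k\le\varepsilon_k$, or $k=\infty$ if this holds for all indices. Since $K\subset P_j(\varphi)$ for every $j$,
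\[
 S(K)\le S_n(\varphi)-\sum_{n<j\le k}D_j(\varphi),\qquad S(K_\infty)=S_n(0)-\sum_{j>n}D_j(0).
\]
For $n<j\le k$, Taylor's formula and Lemma~\ref{lem:cut} give
\[
 D_j(0)+\mathrm dD_j(0)\varphi-D_j(\varphi)\le2^{Cj}\theta_j^2N_j^2.
\]
For $j>k$ we have $N_j>\varepsilon_j$, and therefore
\[
 D_j(0)+\mathrm dD_j(0)\varphi\le2^{Cj}\theta_j^2\min(N_j,N_j^2).
\]
The Taylor remainder of $S_n$ is at most $CN_n^2$. Adding these estimates and using Lemma~\ref{lem:pin}, we obtain
\[
 S(K)-S(K_\infty)\le L(K)+\Bigl(C+\sum_{j>n}2^{Cj}\theta_j^{1/2}\Bigr)\mathcal Q.
\]
The series converges, so the left side is controlled. Proposition~\ref{prop:potential} with $\Phi=-S$ completes the proof.\qed

\end{document}
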